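\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Critical Window of Optimal Graph Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical behavior of optimal graph partitioning on random
regular graphs with $N$ vertices of degree $k$. Let $S$ be the least attainable
size of the largest cluster when a fraction $f$ of the edges is removed. We prove
the equation of state $f_c-f=(2/k)[(\sigma+o(1))/\ln(N/S)-1/S]$, where
$f_c=1-2/k$ and $\sigma=\frac k2\ln(k-1)-\frac{k-2}2\ln(k+1)$. For $k=3$ it
covers all $S=o(N)$ down to the threshold, and for $k\ge4$ all such $S$ above a
constant multiple of $\ln N$. At the threshold of cubic graphs
$S=(2+o(1))\log_2N$, in place of the $N^{0.4}$ inferred from heuristic
partitions. The critical window has width $1/\ln N$ and contains a continuously
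varying exponent. Additionally, for $k\ge4$ the ratio $S/\ln N$ jumps at $f_c$.
\end{abstract}

\maketitle

To partition a graph is to remove edges until every connected component
(cluster) is small. If a fraction $f$ of the edges may be removed, the optimal
partition is the one whose largest cluster has the least size, $S(f)$.

The function $S(f)$ measures the worst damage that an attack on the links of a
network can do, and also how well an epidemic can be contained by cutting links.
Paul, Cohen, Sreenivasan, Havlin and Stanley \cite{Paul} treated it as an order
parameter. For random $k$-regular graphs they located a percolation transition at
$f_c=1-2/k$. From heuristic partitions of cubic graphs they estimated that the
critical clusters have size $N^{0.4}$ and diameter $N^{0.25}$.

Mathematicians have since established dismantling thresholds for sparse random
graphs \cite{JT,BMY}, and physicists have measured the exponents of removal
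protocols that reach the threshold \cite{Cirigliano}. The best rigorous bound we
know at the critical point comes from cycle factors. Kahn, Lubetzky and Wormald
\cite{KLW} proved that the threshold for covering a random cubic graph by disjoint
cycles of one length, a divisor of $N$, is about $4.82\log_2N$ (see
Ref.~\cite{DM} for other degrees). Such a cover keeps exactly $N$ edges, so it
already beats the power law, but it does not locate the optimum.

Here we find the optimum, at the threshold and below it. The degree $k\ge3$ is
fixed, and our results hold with probability tending to 1 as $N\to\infty$. Let
$M(S)$ be the largest number of edges that can be kept with no cluster larger
than $S$, so that $S(f)$ is the least $S$ with $M(S)\ge(1-f)kN/2$. Put
\begin{gather}
\sigma=\frac k2\ln(k-1)-\frac{k-2}2\ln(k+1),\nonumber\\
\Lambda=\ln(N/S),\qquad \mu=\sigma S/\Lambda .
\end{gather}
We prove that for every sequence $S=o(N)$
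\begin{equation}
M(S)\le N-\frac NS+[\sigma+o(1)]\frac N\Lambda ,
\label{main}
\end{equation}
and that {\it equality holds if $k=3$ and $\liminf\mu>1$, or if $k$ is arbitrary
and $\liminf\mu>k+1$.} In terms of $f$, equality is the equation of state
\begin{equation}
f_c-f=\frac2k\left[\frac{\sigma+o(1)}{\ln(N/S)}-\frac1S\right].
\label{eos}
\end{equation}

Set $f=f_c-a/\ln N$ and $a_*=2\sigma/k$. Inserting $S\propto\ln N$ and $S=N^x$
in these results, and using the monotonicity of $M$, gives
\begin{equation}
S(f)=\begin{cases}
\dfrac{[1+o(1)]\ln N}{\sigma(1-a/a_*)}, & a<a_*,\\[3mm]
N^{1-a_*/a+o(1)}, & a>a_* .
\end{cases}
\label{window}
\end{equation}
The first line holds for all $0\le a<a_*$ if $k=3$, and for
$k/(k+1)<a/a_*<1$ in general. In particular, for cubic graphs
\begin{equation}
S(1/3)=[2+o(1)]\log_2N .
\label{Sc}
\end{equation}
For $k\ge4$ we find that $S$ jumps at $f_c$, from $\sigma^{-1}\ln N$ just above
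the threshold to $2\log_{k-1}N$ just below it.

{\it Percolation Threshold.} We begin with the inequality (\ref{main}). We use
the pairing model, in which each vertex has $k$ half-edges and these are paired
uniformly at random. Three standard facts are needed \cite{Wormald}. The result
is a simple graph with probability bounded away from zero, and is then uniform.
The simple graph is connected with probability tending to 1. A function that
changes by at most $c$ when two pairs exchange partners deviates from its mean by
$t$ or more with probability at most $2\exp(-t^2/kNc^2)$.

A given set of $r$ pairs occurs with probability
$p_r=\prod_{i=0}^{r-1}(kN-2i-1)^{-1}$. The expected number of rooted, directed
cycles of length $v$ is therefore
\begin{equation}
E_v=\frac{N!}{(N-v)!}\,[k(k-1)]^v p_v .
\end{equation}
The ratio $E_{v+1}/E_v$ shows that $E_v$ is largest at $v=\rho N+O(1)$, where
$\rho=k/(k+1)$. There Stirling's formula gives $E_v=N^{O(1)}e^{\sigma N}$. Thus
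$\sigma$ is the known entropy of long cycles \cite{Garmo,MM}.

By the number of loops of a graph we mean edges minus vertices plus components. A
partition has at least $N/S$ clusters. It therefore suffices to show that no
subgraph with clusters of size at most $S$ has
$K=\lceil(\sigma+\epsilon)N/\Lambda\rceil$ or more loops, for fixed $\epsilon>0$.
We count cores, as was done for a different problem in Ref.~\cite{DM}.

Given such a subgraph, delete edges until it has exactly $K$ loops, and then
repeatedly delete vertices of degree less than 2. What remains is a forest of at
most $K$ trees, together with $K$ closing edges, each within one tree. Every leaf
meets a closing edge, so there are at most $2K$ leaves. Hence the number $d$ of
forest edges that meet vertices of forest degree 3 or more is at most $6K$.
Removing them leaves $t\le7K$ paths, on $v$ vertices in all.

List these vertices in order, with an entering and a leaving half-edge for each,
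and cut the list in at most $N^t/t!$ ways. Each set of paths arises at least $t!$
times. There are at most $(kN)^{2d}/d!$ choices for the $d$ edges, and at most
$(kN)^K(kS)^K/K!$ for the closing edges. Also
$p_{v-t+d+K}\le p_v(kN)^t(2/N)^{d+K}$ for large $N$. The expected number of
these structures is thus at most
\[
E_v\,\frac{N^t}{t!}\,\frac{(kN)^t}{t!}\,\frac{(2k^2N)^d}{d!}\,
\frac{(2k^2N)^K}{K!}\,e^{-K\Lambda}.
\]
Each fraction is at most $e^{O(K\ln\Lambda)}=e^{o(N)}$. The sum over $v,t,d$ is
at most $e^{-\epsilon N+o(N)}$, which proves (\ref{main}).

{\it Counting Loops.} To construct good partitions we must count subgraphs when
some pairs have been fixed (planted) and the other $2n$ half-edges, called free,
are paired at random. We bound these counts by a norm, in the spirit of
Ref.~\cite{GSV}.

Describe a subgraph by marking its half-edges. Suppose a marking respects the
planted pairs and marks $b$ free half-edges. The probability that these are paired
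among themselves is $\E[\xi_0^{2n-b}\xi_1^b]/(2n-1)!!$, where $\xi_0,\xi_1$ are
independent standard Gaussians. Let $Q(x)$ be the sum of $x_0^{2n-b}x_1^b$ over a
family of markings. It is homogeneous, and
$\E|\xi|^{2n}=(2n)!!\le2n(2n-1)!!$. Hence
\begin{equation}
\E[\text{number of subgraphs}]\le2n\max_xQ(x).
\label{wick}
\end{equation}
Here and below $x_0,x_1\ge0$ and $x_0^2+x_1^2=1$.

We allow 0 or 2 marked half-edges at a vertex. A vertex with no planted edge then
contributes to $Q$ the factor
\[
F(x)=x_0^k+\tbinom k2x_0^{k-2}x_1^2 .
\]
A vertex on a planted path contributes a transfer matrix, indexed by the marks of
its two planted edges:
\[
T(x)=x_0^{k-2}\begin{pmatrix}
1+\binom{k-2}2(x_1/x_0)^2&(k-2)x_1/x_0\\ (k-2)x_1/x_0&1
\end{pmatrix}.
\]
Let $\tau(x)$ be its norm. Differentiation shows that $F$ has the unique
maximizer $x^*$ with $(x_1^*/x_0^*)^2=2/(k-1)$, and that $F(x^*)=e^\sigma$.

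If $A$ is the symmetric $k$-linear form with $A(x,\dots,x)=F(x)$, then
$T(x)=A(\cdot,\cdot,x,\dots,x)$. Banach's theorem \cite{Banach} states that the
maximum modulus of a symmetric multilinear form on Euclidean unit vectors is
attained with all arguments equal. Therefore
\begin{equation}
F(x)\le\tau(x)\le e^\sigma,\qquad x_0^{k-2}\le\tau(x).
\label{norm}
\end{equation}

From now on $v=\lfloor\rho N\rfloor$. Let $X$ be the number of rooted, directed
cycles of length $v$. Planting one such cycle gives, up to relabeling, the law
$\Pr^*$ with density $X/\E X$. In that model
$Q=F^{N-v}\,{\rm tr}\,T^v\le2e^{\sigma N}$, so Eq.~(\ref{wick}) gives
$\E X^2\le N^{O(1)}(\E X)^2$. By the Cauchy--Schwarz inequality, every graph
property $\mathcal E$ satisfies
\begin{equation}
{\Pr}^*(\mathcal E)^2\le N^{O(1)}\Pr(\mathcal E).
\label{transfer}
\end{equation}

We will also need to forbid $\beta N$ of the planted vertices. The resulting
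entropy is bounded by
\begin{multline}
\Phi(\beta)=\max_x\big[(1-\rho)\ln F+(\rho-\beta)\ln\tau\\
+\beta(k-2)\ln x_0\big],\qquad0\le\beta\le\rho .
\label{Phi}
\end{multline}
The bracket vanishes at $x=(1,0)$ and tends uniformly to $-\infty$ as $x_0\to0$.
So $\Phi$ is nonnegative, continuous and convex, and by Eq.~(\ref{norm}) it is
nonincreasing. At $\beta=0$ the only maximizer is $x^*$, where $\tau=e^\sigma$
and $x_0^{k-2}=e^\sigma/(k-1)$. Hence
\begin{equation}
\Phi(\beta)=\sigma-\beta\ln(k-1)+o(\beta)\qquad(\beta\to0).
\label{slope}
\end{equation}
At $\beta=\rho$, with $y=(x_1/x_0)^2$, the bracket is
$(1-\rho)[\ln(1+\binom k2y)-\binom k2\ln(1+y)]\le0$. Thus $\Phi(\rho)=0$, and by
convexity
\begin{equation}
\Phi(\rho w)\le\sigma(1-w),\qquad0\le w\le1 .
\label{chord}
\end{equation}

{\it Optimal Partitioning.} Our partitions have two types of cluster. For
$i=1,2$ we aim at $q_i$ clusters with $m_i$ loops each, where
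$1\le m_1\le m_2\le2m_1$. Write $q=q_1+q_2$ and $K=q_1m_1+q_2m_2$. Assume that
$S=o(N)$ and
\[
q_iS/N\to\alpha_i>0,\qquad q_im_i\Lambda/N\to\kappa_i>0 .
\]
We prove the following criterion. {\it If there are $w_1,w_2>0$ with
$w_1+w_2=1$ such that, for $i=1,2$,
\begin{align}
\alpha_1+\alpha_2&>1,&\rho w_i+(1-\rho)w_i^k&<\alpha_i,\label{room}\\
\kappa_1+\kappa_2&<\sigma,&\Phi(\rho w_i)&<\sigma-\kappa_i,\label{entropy}
\end{align}
then}
\begin{equation}
M(S)\ge N-q+K-o(K).
\label{crit}
\end{equation}
Condition (\ref{entropy}) provides the entropy to close the loops, and
(\ref{room}) leaves room for the trees that decorate them. Note that
$K\asymp N/\Lambda$, $q\asymp e^\Lambda$ and $m_i\asymp S/\Lambda$.

The idea is to plant a solution with the help of extra half-edges, and then to
find a second solution that hardly uses them. We borrow this resampling step from
the proof of the spread lemma \cite{ALWZ,FKNP} given in Ref.~\cite{MNSZ}.

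Fix a small $\delta>0$ and a large integer $B$. Below, $C$ and $c$ are positive
constants that may depend on $\delta$ but not on $B$, and $N$ is large compared
with $B$. Set aside $h=2BK$ vertices to form $q$ {\it hubs}, with $2Bm_i$ vertices
in a hub of type $i$. Give such a hub $m_i$ start groups and $m_i$ end groups,
each of $B+1$ half-edges called {\it ports}, and $2Bm_i(k-3)$ idle half-edges.
The other $N-h$ vertices keep their $k$ half-edges. This makes
$n^+=kN-2h+2K$ half-edges.

An {\it ear} is a path from a start port of a hub, through vertices outside the
hubs, to an end port of the same hub. Its length is the number of those vertices.
Fix integers $v_i=\rho w_iN+o(N)$ with $v_1+v_2=v-h$, and let
$L_i=\rho w_iN/(q_im_i)\asymp\Lambda$. A {\it system} is a set of $K$ disjoint
ears that uses one port of each group, and in which the ears of type $i$ have
total length $v_i$ and individual lengths between $(1-\delta)L_i$ and
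$(1+\delta)L_i$. Let $Y$ be the number of systems in a pairing of the $n^+$
half-edges, and $\bar Y$ its mean over uniform pairings.

There are at least $(c\Lambda)^K$ admissible lists of lengths. To see this, start
from a list with entries $(1+o(1))L_i$, and add integers from $[-D,D]$,
$D\asymp\Lambda$, that sum to zero within each type. The sum of independent
uniform integers from $[-D,D]$ is symmetric and unimodal, so the two constraints
cost at most a factor $(2DK+1)^2$. The end groups can be assigned to the start
groups in $\Pi=m_1!^{\,q_1}m_2!^{\,q_2}$ ways. Hence
\begin{multline*}
\bar Y\ge(B+1)^{2K}\,\Pi\,(c\Lambda)^K\,\frac{(N-h)!}{(N-v)!}\\
\times[k(k-1)]^{v-h}\,\frac{(kN-2v-1)!!}{(n^+-1)!!}.
\end{multline*}
We compare this with $E_v$, using $N!/(N-h)!\le N^h$ and
\[
\frac{(kN-1)!!}{(n^+-1)!!}\ge(kN)^{h-K}e^{-O(h^2/N)}.
\]
Since $h^2/N=o(K)$ and $(\Lambda/N)^K\ge c^K/K!$, we obtain
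\begin{equation}
\bar Y\ge c^K(B+1)^{2K}\,\frac\Pi{K!}\,e^{\sigma N}(k-1)^{-h}.
\label{first}
\end{equation}

Now choose a system $P$ uniformly from all possible ones, and pair the remaining
$kN-2v$ half-edges at random to get $G^+$. All systems contain equally many pairs,
so $(G^+,P)$ is a uniformly random pairing together with a system in it.

From $G^+$ we build a $k$-regular pairing $G$. Delete the $2K$ ports used by $P$,
and the pairs containing them. Make each hub a path, giving every vertex one port
and $k-3$ idle half-edges. Join these paths and the ears of $P$ into one cycle of
length $v$. Up to relabeling, $G$ has the law $\Pr^*$. It contains every pair of
$G^+$ that avoids the ports of $P$.

Condition on $P$, and choose one port from each group. We claim that
\begin{equation}
\E[\text{number of systems on these ports}]\le\frac{C^K\bar Y}{(B+1)^{2K}} .
\label{second}
\end{equation}
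Consider the systems $P'$ on these ports that have exactly the set $J$ of ears in
common with $P$. Let $u=K-|J|$ be the number of other ears of $P'$, of which
$u_\nu$ belong to hub $\nu$. Each of these contains a pair that is not in $P$. Cut
it at the first such pair, and reconnect the $u$ heads to the $u$ tails in any of
the $u!$ ways.

The new pairing still contains $P$. It also contains $u$ disjoint paths that avoid
$J$ and join the remaining chosen ports. These paths determine where the cuts were
made, namely at their first pairs outside $P$. Only $\prod_\nu u_\nu!$
reconnections return every path to its own hub. The expected number of $P'$ is
therefore at most
\begin{equation}
\frac{\prod_\nu u_\nu!}{u!}\,\E W_J\le C^K\,\frac\Pi{K!}\,e^{|J|\Lambda}\,\E W_J .
\label{switch}
\end{equation}
Here $W_J$ counts the subgraphs that avoid $J$, use exactly the remaining $2u$
chosen ports among the hub half-edges, and have degree 0 or 2 elsewhere. The
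inequality uses $m!/(m-r)!\ge(m/e)^r$, $K!/u!\le K^{|J|}$ and
$K/m_1\le2q\le Ce^\Lambda$.

We apply Eq.~(\ref{wick}) to $W_J$. Let $\lambda$ be the total length of $J$. A
vertex of $J$ contributes $x_0^{k-2}$. Any other ear of $P$, of length $l$,
contributes an entry of $T^l$, which is at most $\tau^l$. The hubs have $(k-2)h$
free half-edges, of which at most $2K$ are marked. So
\[
Q\le F^{N-v}\,\tau^{v-h-\lambda}\,x_0^{(k-2)(h+\lambda)-2K}.
\]
If $x_0$ is below a small constant, the factor $F^{N-v}$ makes this less than 1.
Otherwise $x_0^{-2K}\le C^K$. Since $\Phi\ge0$,
\begin{equation}
\E W_J\le C^K\exp\big[N\Phi\big((h+\lambda)/N\big)\big].
\label{WJ}
\end{equation}

Suppose $J$ contains a fraction $z_i$ of the ears of type $i$. Then
$\lambda/N\ge\beta(z)\equiv(1-\delta)\rho(z_1w_1+z_2w_2)$. The function
\[
\Phi\Big(\frac hN+\beta(z)\Big)-\Phi\Big(\frac hN\Big)
+\frac\Lambda N\sum_iz_iq_im_i
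\]
is convex on the square $0\le z_i\le1$ and vanishes at the origin. For small
$\delta$ and large $N$ it is negative at the other three corners, by
(\ref{entropy}). It is therefore nowhere positive. With Eq.~(\ref{slope}) this
gives
\begin{align*}
N\Phi\big((h+\lambda)/N\big)+|J|\Lambda&\le N\Phi(h/N)\\
&=\sigma N-h\ln(k-1)+o(K).
\end{align*}
Summing (\ref{switch}) over the $2^K$ sets $J$, and using (\ref{WJ}) and
(\ref{first}), proves (\ref{second}).

Fix $\epsilon>0$. At most $4^K(B+1)^{(2-\epsilon)K}$ choices of ports share more
than $\epsilon K$ ports with $P$. Because $C$ does not depend on $B$, we can take
$B$ so large that the expected number of systems on such choices is at most
$e^{-2K}\bar Y$. On the other hand $G^+$ has density $Y/\bar Y$, so
$Y>e^{-K}\bar Y$ except with probability $e^{-K}$.

Let $P'$ be a uniformly random system in $G^+$. We conclude that, except with
probability $2e^{-K}$, at most $\epsilon K$ of its ears use a port of $P$. The
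other ears, which we call intact, are present in $G$. Moreover, $(G^+,P')$ has
exactly the same law as $(G^+,P)$.

{\it Cluster Sizes.} To finish the proof of (\ref{crit}) we must share out the
$N-v$ outside vertices, which lie neither in a hub nor on $P'$. Given $P'$, the
other half-edges are paired uniformly. In the limit, such a half-edge leads to an
outside vertex with probability $k(1-\rho)/(k-2\rho)=1/(k-1)$. Otherwise it leads
to an ear, of type $i$ with conditional probability $w_i$. The components formed
by the outside vertices therefore converge locally to a critical branching
process, which is finite almost surely.

Call a component small if it is a tree of at most $R$ vertices whose outgoing
edges all lead to ears. Given $\eta>0$, we can choose $R$ so that, with
probability at least $0.9$, all but $\eta N$ outside vertices lie in small
components.

Attach each small tree through one outgoing edge. If all its outgoing edges lead
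to the same type, choose one at random. Otherwise select a type by a biased coin,
and then a random edge to that type. A tree has at least $k$ outgoing edges, so
the limiting fraction of outside vertices that is forced onto type $i$ is at most
$w_i^k$. By (\ref{room}) there are $y_i\ge(1-\rho)w_i^k$ with $y_1+y_2=1-\rho$
and $\rho w_i+y_i<\alpha_i$. Set the bias so that, without the cutoff $R$, type
$i$ would receive $y_iN$ vertices in the limit.

The number of vertices attached through a given half-edge of a type-$i$ ear is at
most $R$, and by symmetry has mean at most $y_i/[(k-2)\rho w_i]+o(1)$. For two
different half-edges these numbers have covariance $o(1)$, uniformly, because the
two bounded explorations meet with probability $O(1/N)$. The ears of each hub have
at least $c\Lambda\to\infty$ such half-edges, and the hub itself has $o(S)$
vertices. By Chebyshev's inequality, all but $o(q)$ hubs, with their ears and
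trees, have size at most
\[
[1+\delta+o(1)](\rho w_i+y_i)N/q_i<(1-\delta)S
\]
if $\delta$ is small enough. Discard the exceptions, each of size $O(RS)$. Also
discard the ears that are not intact, with their trees, which cover
$O(R\epsilon N)$ vertices. Choose $\epsilon<\eta$ small enough, given $R$. With
probability at least $1/2$ we then have in $G$ at most $q$ disjoint clusters of
size at most $(1-\delta)S$, with at least $(1-2\eta)K$ loops, that cover all but
$3\eta N$ vertices.

Join the uncovered vertices to these clusters by a forest. Span any component of
$G$ that contains no cluster by a tree of its own. In a piece that now exceeds
size $S$, at least a fraction $\delta$ of the vertices were uncovered. Such pieces
therefore contain at most $3\eta N/\delta$ vertices, and number at most
$3\eta N/\delta S$. We give up their loops and cut their spanning trees down to
size. A tree of $t$ vertices needs at most $kt/S$ cuts, since while it is larger
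than $S$ it has a branch of size between $S/k$ and $S$. Both losses are
$O(\eta K/\delta)$.

If $\omega$ is the number of components of $G$, we have shown that
\[
M(S)+\omega\ge N-q+K-O(\eta K/\delta)
\]
with $\Pr^*$-probability at least $1/2$. By Eq.~(\ref{transfer}) the same event has
probability at least $N^{-O(1)}$ in the ordinary pairing model. The left side
changes by at most 4 when two pairs exchange partners. By concentration, the bound
then holds with probability tending to 1 after subtracting $2N^{2/3}=o(K)$. Since
$\omega=1$ for the simple graph and $\eta$ is arbitrary, Eq.~(\ref{crit}) follows.

{\it Equation of State.} We now show that (\ref{main}) is an equality in the
stated range. Fix a small $\epsilon>0$. It suffices to meet the criterion with
$qS/N\to1+\epsilon$ and $K\Lambda/N\to(1-\epsilon)\sigma$. Passing to a
subsequence, we may assume that $\mu'=\mu(1-\epsilon)/(1+\epsilon)$ converges.

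If $\mu'\to\infty$, take $q_1=q_2$, $m_1=m_2=\lfloor\mu'\rfloor$ and $w_i=1/2$.
The conditions follow from Eq.~(\ref{chord}).

Otherwise choose $\epsilon$ so that $\mu'\to j+\alpha$, with $j$ an integer and
$0<\alpha<1$. Here $j\ge1$ if $k=3$, and $j\ge k+1$ if $k\ge4$. Take $m_1=j$,
$m_2=j+1$ and $q_2/q\to\alpha$. A fraction $\bar w=\alpha(j+1)/(j+\alpha)$ of the
loops is then of type 2. It is enough to find $w=w_2\in[\alpha,\bar w]$ with
\begin{equation}
\rho w+(1-\rho)w^k\le\alpha,\qquad\Phi(\rho w)\le\sigma(1-\bar w).
\label{two}
\end{equation}
Indeed, the conditions for type 1 follow from $w_1\le1-\alpha$ and
$\Phi(\rho w_1)\le\sigma w\le\sigma\bar w$, and $\epsilon$ makes all the
inequalities strict.

The choice $w=\bar w$ satisfies the second condition by Eq.~(\ref{chord}). If
$j\ge k+1$ it also satisfies the first. In that case
$1-\bar w\ge j(1-\alpha)/(j+1)$ gives
\[
\rho\bar w+(1-\rho)\bar w^k\le\bar w\Big[1-\frac{1-\bar w}{k+1}\Big]
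\le\bar w\,\frac{j+\alpha}{j+1}=\alpha .
\]

It remains to treat $k=3$ when $\bar w$ violates the first condition. Take $w$ with
$(3w+w^3)/4=\alpha$, so that $\alpha\le w<\bar w$. Since
$1-\bar w\ge(1-\alpha)/(1+\alpha)$, we need only show that
\begin{equation}
\Phi(\beta)\le\sigma\,\frac{1-\alpha}{1+\alpha},\qquad
\beta=\frac{3w}4,\quad\alpha=\beta+\frac{16}{27}\beta^3 .
\label{cubic}
\end{equation}
For $k=3$ we have $\sigma=\frac12\ln2$ and $\tau=x_0+x_1$. The substitution
$x_1/x_0=(1-r)/(1+r)$, with $-1<r\le1$, gives
$\Phi(\beta)=\sigma-\beta\ln2+\Delta(\beta)$, where
\[
\Delta(\beta)=\max_r\Big[\frac14\ln\frac{1+r^3}{(1+r^2)^3}+\beta\ln(1+r)\Big].
\]
The derivative of the bracket is $[\beta-b(r)]/(1+r)$, with
\[
b(r)=\frac{3r(2-r+r^3)}{4g(r)}=\frac34\Big[1-\frac{(1-r)^3}{g(r)}\Big]
\]
and $g(r)=(1+r^2)(1-r+r^2)$. Thus $b\le0$ for $r\le0$ and $b\ge0.65$ for
$r\ge1/2$. For $0<\beta\le0.6$, a maximizer therefore has $0<r<1/2$ and
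$b(r)=\beta$. In that range
\[
\frac23b(r)-\frac{r(2+r)}{2(1+r)}
=\frac{r^2[2(1-2r)+r^2(1-r^2)]}{2(1+r)g(r)}\ge0 ,
\]
and $\ln(1+r)\le r(2+r)/[2(1+r)]$. The convex function $\Delta$ has slope
$\ln(1+r)\le2\beta/3$ almost everywhere, and $\Delta(0)=0$. Hence
$\Delta(\beta)\le\beta^2/3$ for $\beta\le0.6$.

For these $\beta$ we have $1+\alpha\le1.728$, and so
\[
\beta-\frac\alpha{1+\alpha}
=\beta^2\,\frac{1-\frac{16}{27}\beta(1-\beta)}{1+\alpha}
\ge\frac{23\beta^2}{27\times1.728}\ge\frac{\beta^2}{3\ln2},
\]
which gives (\ref{cubic}). Next, $\Phi(0.6)\le0.12-0.1\ln2<0.15\,\sigma$. By
convexity, $\Phi(\beta)\le\frac34\sigma(1-w)$ for $0.6\le\beta\le0.75$. This
suffices, because
\[
\frac{1-\alpha}{1+\alpha}-\frac34(1-w)
=\frac{(1-w)^2(4-w+3w^2)}{4(4+3w+w^3)}\ge0 .
\]
This completes the proof of Eqs.~(\ref{eos})--(\ref{Sc}).

{\it Non-percolation transition.} For $k\ge4$ the equation of state cannot be
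continued down to $\mu=1$. Instead, for every $\epsilon>0$ and every sufficiently
small fixed $a>0$,
\begin{align}
\big|\sigma S(f_c+a/\ln N)/\ln N-1\big|&\le\epsilon,\label{above}\\
\big|S(f_c-a/\ln N)/\log_{k-1}N-2\big|&\le\epsilon.\label{below}
\end{align}
The two sizes differ by the factor $2\sigma/\ln(k-1)$. This equals 1 for $k=3$. It
exceeds 1 for $k\ge4$, because then $k-1>[1+2/(k-1)]^{k-2}$, as one checks
directly for $k\le8$ and from $e^2<8$ beyond.

The lower bound in (\ref{above}) follows from (\ref{main}). For the upper bound
take $S=\lfloor(1+\epsilon)\ln N/\sigma\rfloor$, $m_i=1$, $w_i=1/2$ and
$\alpha_i=1/2+\epsilon/4$. The criterion gives $M(S)\ge N-o(N/\ln N)$.

For the upper bound in (\ref{below}) take
$S=\lfloor(2+\epsilon)\log_{k-1}N\rfloor$, so that $\lim\mu>1$. Let $m_1=1$,
$m_2=2$, $1<\alpha_1<\lim\mu$ and $\alpha_2=(1+\epsilon/4)\rho w_2$. Then
$\kappa_1<\sigma$ and
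\[
\kappa_2=\frac{2+\epsilon/2}{2+\epsilon}\,\rho w_2\ln(k-1).
\]
By Eq.~(\ref{slope}) and $\Phi(\rho)=0$, the criterion holds for small $w_2$. It
gives $M(S)\ge N+[\alpha_2-o(1)]N/S$, as required.

Finally, only clusters with two or more loops have more edges than vertices. Each
of them contains a path of $t\le S$ vertices with an extra edge from each end back
to the path. The expected number of such subgraphs is $O(t^2(k-1)^t/N)$ for
$t=O(\ln N)$. For $S\le(2-\epsilon)\log_{k-1}N$ this gives
$M(S)\le N+N^{1-\epsilon/2}$, which proves the lower bound in (\ref{below}).

{\it Discussion.} An optimal critical partition of a cubic graph keeps $N$ edges,
so it has as many loops as clusters. Our bound on the number of loops and
Eq.~(\ref{Sc}) show that both numbers are $[1+o(1)]N/S$. Almost all clusters
therefore have nearly the same size, and they have one loop on average, as
Ref.~\cite{Paul} anticipated. At least $N/3S^2$ of them contain a cycle, while the
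expected number of cycles shorter than $(1-\epsilon)\log_2N$ is
$O(N^{1-\epsilon})$. The largest diameter thus lies between
$[\frac12-o(1)]\log_2N$ and $S$. The exponents $0.4$ and $0.25$, and the upper
critical dimension deduced from them, do not describe the optimum. By
Eq.~(\ref{window}), every size exponent between 0 and 1 occurs inside the window,
the value $0.4$ at $a=5a_*/3$.

Since $M(S)$ is concentrated and $N/S$ may diverge arbitrarily slowly,
Eq.~(\ref{eos}) also governs the limit $N\to\infty$ followed by $f\uparrow f_c$.
For every $k$ the order parameter vanishes with the essential singularity
\begin{equation}
\frac SN=\exp\Big[-\frac{a_*+o(1)}{f_c-f}\Big].
\end{equation}

For $k\ge4$ we have not determined $S$ exactly at the jump $f=f_c$, where
Eqs.~(\ref{above}) and (\ref{below}) only bracket it, nor throughout
$0<a/a_*\le k/(k+1)$. Our proof also gives no efficient algorithm. It would be of
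interest to know whether one can reach $2\log_2N$, and to find the equation of
state for Erd\H{o}s--R\'enyi and scale-free graphs.

\end{document}
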